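\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\FK}{\mathcal{F}_{s,p}}
\newcommand{\E}{\mathcal{E}}

\allowdisplaybreaks
\begin{document}

\title[Failure of the Faber--Krahn inequality]{Failure of the Faber--Krahn inequality\\ for the fractional gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that balls need not minimize, at fixed volume, the first Dirichlet eigenvalue associated with the $L^p$ norm of the Riesz fractional $s$-gradient. This happens in every dimension and for every $p\in(1,2)$ when $s$ is small, and for every $s\in(0,1)$ when the dimension is large and $p$ is close to~$1$. In both cases the first eigenfunctions of the ball change sign, and a perforated ball does better.
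\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Fix $N\ge1$ and $s\in(0,1)$. Write $\Lambda=(-\Delta)^{1/2}$ and let $I_\alpha=\Lambda^{-\alpha}$ be the Riesz potential. The \emph{Riesz fractional gradient} acts on $u\in C_c^\infty(\R^N)$ by
\begin{equation}\label{eq:grad}
\nabla^su(x)=\nabla I_{1-s}u(x)
=c_{N,s}\int_{\R^N}\frac{(u(y)-u(x))(y-x)}{|y-x|^{N+s+1}}\di y,
\end{equation}
with $c_{N,s}=2^s\pi^{-N/2}\Gamma(\frac{N+s+1}{2})/\Gamma(\frac{1-s}{2})$. Its basic theory can be found in~\cite{SS15,SS18,Sil,CS}. For $p\in(1,\infty)$, the quantity $\|u\|_p+\|\nabla^su\|_p$ is an equivalent norm on the Bessel potential space $H^{s,p}(\R^N)$.

Given a non-empty bounded open set $\Omega\subset\R^N$, let $H_0^{s,p}(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in this space. The \emph{first Dirichlet eigenvalue} of $\Omega$ is
\begin{equation*}
\lambda_{s,p}(\Omega)=\min\big\{\|\nabla^su\|_p^p : u\in H_0^{s,p}(\Omega),\ \|u\|_p=1\big\}>0,
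\end{equation*}
where all norms are taken over $\R^N$. The minimum exists because $H^{s,p}_0(\Omega)$ embeds compactly in $L^p$. Minimizers are called \emph{first eigenfunctions}, and they satisfy
\begin{equation}\label{eq:EL}
\int_{\R^N}|\nabla^su|^{p-2}\nabla^su\cdot\nabla^s\varphi\di x
=\lambda_{s,p}(\Omega)\int_\Omega|u|^{p-2}u\,\varphi\di x
\quad\text{for all }\varphi\in H_0^{s,p}(\Omega).
\end{equation}
The quantity $\FK(\Omega)=|\Omega|^{sp/N}\lambda_{s,p}(\Omega)$ is invariant under dilations. The \emph{Faber--Krahn problem} asks whether
\begin{equation}\label{eq:FK}
\FK(B_1)\le\FK(\Omega)\quad\text{for every bounded open set }\Omega.
\end{equation}

For $p=2$ the answer is positive, since $\lambda_{s,2}$ is the first eigenvalue of the fractional Laplacian and the rearrangement inequality of~\cite{AL} applies. A sharp quantitative version is given in~\cite{GNR}. If $\|\nabla^su\|_p$ is replaced by the Gagliardo seminorm, the answer is positive for every~$p$, see~\cite[Th.~3.5]{BLP} and the survey~\cite{Car}.

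The proofs of these Faber--Krahn inequalities replace $u$ by $|u|$ and then symmetrize. Nguyen and Squassina~\cite[Sec.~4]{NS} pointed out that the first step is not expected to work for $\nabla^s$, and asked about the second. Stefani~\cite{Ste} recently showed that symmetrization can increase $\|\nabla^su\|_p$ for every $p\in[1,2)$. This rules out the usual proof of~\eqref{eq:FK}, but it gives no information on the minimum $\lambda_{s,p}$. To our knowledge, \eqref{eq:FK} has not been decided for any $p\ne2$. Nor is it known whether first eigenfunctions have one sign, or whether the best constant in the Sobolev inequality of~\cite{SS15},
\begin{equation*}
S_{s,p}=\inf\bigg\{\frac{\|\nabla^su\|_p}{\|u\|_{p^*}} : u\in C_c^\infty(\R^N)\setminus\{0\}\bigg\},
\qquad p^*=\frac{Np}{N-sp},\quad sp<N,
\end{equation*}
equals the infimum $S^+_{s,p}$ of the same quotient over non-negative functions.

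\subsection{Main results}
All three questions have a negative answer. Our first result covers every dimension and every exponent below~$2$.

\begin{theorem}[Failure for small $s$]\label{thm:small}
Let $N\ge1$ and $p\in(1,2)$. There is $s_0=s_0(N,p)\in(0,1/p)$ such that the following hold for every $s\in(0,s_0)$.
\begin{enumerate}
\item[(i)] Every first eigenfunction of $B_1$ changes sign, and there is $x_0\in B_1$ such that
\begin{equation*}
\FK\big(B_1\setminus\overline{B_r(x_0)}\big)<\FK(B_1)
\quad\text{for all sufficiently small }r>0.
\end{equation*}
\item[(ii)] No connected set minimizes $\FK$ among bounded open sets.
\item[(iii)] $S_{s,p}<S_{s,p}^+$.
\end{enumerate}
\end{theorem}

By (i), no symmetrization procedure of any kind can send all functions supported in a set to functions supported in the ball of the same volume, while preserving $\|u\|_p$ and not increasing $\|\nabla^su\|_p$.

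The proof has two parts. First, cutting a hole of radius $r$ around a zero of a first eigenfunction raises the eigenvalue by only $o(r^N)$, which is less than the gain in volume. Second, such a zero must exist when $s$ is small. As $s\to0^+$, the operator $\nabla^s$ tends to the Riesz transform $R=\nabla\Lambda^{-1}$, and we prove that
\begin{equation}\label{eq:weighted}
\int_{\R^N}u^{p-2}\,|Ru|^2\di x\ge\frac2p\int_{\R^N}u^p\di x
\quad\text{for every }u\in L^2(\R^N)\text{ with }u\ge0.
\end{equation}
The integrand on the left is understood to be $0$ where $Ru=0$, and $+\infty$ where $u=0\ne Ru$. Stability under fast oscillations forces almost minimizers of $\|Ru\|_p/\|u\|_p$ to satisfy, approximately, the opposite inequality with constant~$1$. Since $2/p>1$, they cannot be non-negative. The proof of~\eqref{eq:weighted} uses the obstacle decomposition of Ouyang, Spector and Stockdale~\cite{OSS}.

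The phenomenon is not confined to small orders.

\begin{theorem}[Failure for every $s$]\label{thm:every}
Let $s\in(0,1)$. There is $N_s\ge2$ such that, for each $N\ge N_s$, there is $p_0=p_0(N,s)\in(1,2)$ for which statement \textup{(i)} of Theorem~\ref{thm:small} holds for all $p\in(1,p_0)$.
\end{theorem}

Here the zero is found by comparing growth rates in the dimension at $p=1$. On non-negative functions the Rayleigh quotient of $B_1$ is at least of order $N^{(1+s)/2}$, while an explicit sign-changing function has quotient $O(N^{(1+3s)/4})$.

We make no claim about~\eqref{eq:FK} for $p>2$, or for $s$ close to $1$ with $N$ and $p$ fixed.

\section{Proofs of the results}

Unless stated otherwise, $p\in(1,2)$ and integrals are over $\R^N$. The transform $R$ has symbol $i\xi/|\xi|$. It is an isometry from $L^2(\R^N)$ into $L^2(\R^N;\R^N)$, it is bounded on $L^q$ for $q\in(1,\infty)$, and
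\begin{equation*}
u=-R\cdot Ru,\qquad \Lambda R=\nabla,\qquad \dive R=-\Lambda .
\end{equation*}
The operator $RI_s$ is the convolution with an odd kernel $K_s$, a constant multiple of $x/|x|^{N+1-s}$. If $sp<N$, then every $u\in H^{s,p}(\R^N)$ satisfies (see~\cite{SS15})
\begin{equation}\label{eq:repr}
Ru=I_s\nabla^su,
\qquad
u(x)=-\int K_s(x-y)\cdot\nabla^su(y)\di y .
\end{equation}
We also need the following pointwise bound, proved in~\cite[Lem.~2.5]{Ste}:
\begin{equation}\label{eq:elem}
0\le|\xi+\eta|^p-|\xi|^p-p|\xi|^{p-2}\xi\cdot\eta\le C_p|\eta|^p
\quad\text{for all }\xi,\eta\in\R^N .
\end{equation}

\subsection{Zeros of first eigenfunctions}
Both theorems rest on Lemma~\ref{lem:hole} below, which requires some regularity. We obtain it by the reduction to the classical $p$-Laplacian that Schikorra, Shieh and Spector~\cite{SSS} used for the homogeneous equation.

We recall two facts about weak solutions $w\in W^{1,p}_\loc$ of $\dive(|\nabla w|^{p-2}\nabla w)=\dive H$ in a ball. Both are immediate if $N=1$.
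\begin{enumerate}
\item[(a)] If $H\in L^{q/(p-1)}_\loc$ with $q\in[p,\infty)$, then $\nabla w\in L^q_\loc$, see~\cite{KZ}.
\item[(b)] If $H$ is locally H\"older continuous, then so is $\nabla w$, with a possibly smaller exponent, see~\cite{DKS}.
\end{enumerate}

\begin{lemma}\label{lem:reg}
Let $sp<N$ and let $u$ be a first eigenfunction of $\Omega$. Every point of $\Omega$ has a neighborhood in which $u$ is of class $C^{s+\alpha}$ for some $\alpha\in(0,1-s)$.
\end{lemma}

\begin{proof}
Set $F=\nabla^su$, $A=|F|^{p-2}F$, $f=\lambda_{s,p}(\Omega)|u|^{p-2}u$ and $G=K_s*f$.

\smallskip
\textit{Step 1: a local equation.}
We have $f\in L^1\cap L^{p'}$ and, since $sp<N$, also $K_s\in L^1(B_1)\cap L^{p'}(\R^N\setminus B_1)$. Hence $G\in L^{p'}$. As $K_s$ is odd, \eqref{eq:repr} gives $\int G\cdot\nabla^s\varphi\di x=\int f\varphi\di x$. Thus~\eqref{eq:EL} yields
\begin{equation}\label{eq:AG}
\int(A-G)\cdot\nabla^s\varphi\di x=0\quad\text{for all }\varphi\in C_c^\infty(\Omega).
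\end{equation}
Let $B_{4\rho}(x_0)\subset\Omega$ and take $\chi\in C_c^\infty(B_{3\rho}(x_0))$ equal to $1$ on $B_{2\rho}(x_0)$. For $\psi\in C_c^\infty(B_\rho(x_0))$ we have $\nabla\psi=\nabla^s\Lambda^{1-s}\psi$ and
\begin{equation*}
\Lambda^{1-s}\psi=\chi\Lambda^{1-s}\psi+\int\psi(y)\,k_y\di y,
\qquad
k_y(x)=-C_{N,s}\,\frac{1-\chi(x)}{|x-y|^{N+1-s}} .
\end{equation*}
The map $y\mapsto k_y$ is smooth from $B_{2\rho}(x_0)$ to $W^{1,p}(\R^N)\subset H^{s,p}(\R^N)$. So $h(y)=\int(A-G)\cdot\nabla^sk_y\di x$ is smooth, and~\eqref{eq:AG} gives $\int(A-G)\cdot\nabla\psi\di x=\int h\psi\di x$. Write $h=-\dive G_0$ with $G_0$ smooth. The function $w=I_{1-s}u\in W^{1,p}_\loc$ has gradient $F$, so it solves
\begin{equation}\label{eq:local}
\dive(|\nabla w|^{p-2}\nabla w)=\dive(G+G_0)\quad\text{in }B_\rho(x_0).
\end{equation}

\smallskip
\textit{Step 2: local boundedness.}
The convolution of $K_s$ with a function in $L^1$ or $L^p$ is smooth on any open set where that function vanishes. We can therefore localize the convolutions below.

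Suppose that $u\in L^q_\loc(\Omega)$ with $q\in[p,\infty)$. Then $f$, and hence $G$, belongs to $L^{q/(p-1)}_\loc(\Omega)$. By~\eqref{eq:local} and (a), $F\in L^q_\loc(\Omega)$. By~\eqref{eq:repr} and Young's inequality, $u\in L^{\tilde q}_\loc(\Omega)$ with $1/\tilde q=\max\{0,1/q-s/(2N)\}$. Starting from $q=p$, finitely many iterations give $u\in L^\infty_\loc(\Omega)$.

\smallskip
\textit{Step 3: H\"older continuity.}
For $z\in\R^N$ and $\beta\in[0,1-s)$, homogeneity gives
\begin{equation*}
\int|K_s(y+z)-K_s(y)|\,|y|^\beta\di y=C|z|^{s+\beta}.
\end{equation*}
Moreover $\int(K_s(y+z)-K_s(y))\di y=0$, since the integral over $B_\rho$ is $O(\rho^{s-1})$ as $\rho\to\infty$. Hence convolution with $K_s$ maps compactly supported functions in $L^\infty$ to $C^s$, and those in $C^\beta$ to $C^{s+\beta}$. It follows that $G\in C^s_\loc(\Omega)$. By (b), $F$ is of class $C^\alpha$ near $x_0$ for some $\alpha\in(0,1-s)$. We conclude by~\eqref{eq:repr}.
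\end{proof}

\begin{lemma}\label{lem:hole}
Let $sp<N$ and let $\Omega$ be connected. If a first eigenfunction of $\Omega$ changes sign, then there is $x_0\in\Omega$ such that $\Omega_r=\Omega\setminus\overline{B_r(x_0)}$ satisfies $\FK(\Omega_r)<\FK(\Omega)$ for all sufficiently small $r>0$.
\end{lemma}

\begin{proof}
Let $u$ be such an eigenfunction and let $\lambda=\lambda_{s,p}(\Omega)$. By Lemma~\ref{lem:reg}, $u$ is continuous in $\Omega$, so it vanishes at some $x_0\in\Omega$. Take $\eta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and set $\varphi_r(x)=\eta((x-x_0)/r)\,u(x)$. For small $r$ we have $\varphi_r\in H_0^{s,p}(\Omega)$ and $u-\varphi_r\in H_0^{s,p}(\Omega_r)$.

Since $u(x_0)=0$, the functions $x\mapsto r^{-s-\alpha}\varphi_r(x_0+rx)$ are bounded in $C^{s+\alpha}$ and supported in $B_3$. By~\eqref{eq:grad}, their fractional gradients are bounded by $C(1+|x|)^{-N-s}$. Scaling back, we get
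\begin{equation*}
\|\nabla^s\varphi_r\|_p^p\le Cr^{N+\alpha p}.
\end{equation*}
We now use the upper bound in~\eqref{eq:elem}, then~\eqref{eq:EL}, and then the convexity of $t\mapsto|t|^p$:
\begin{equation*}
\begin{split}
\|\nabla^s(u-\varphi_r)\|_p^p
&\le\lambda\Big(\|u\|_p^p-p\int|u|^{p-2}u\,\varphi_r\di x\Big)+C_p\|\nabla^s\varphi_r\|_p^p\\
&\le\lambda\|u-\varphi_r\|_p^p+Cr^{N+\alpha p}.
\end{split}
\end{equation*}
As $\|u-\varphi_r\|_p\to1$, this gives $\lambda_{s,p}(\Omega_r)\le\lambda+O(r^{N+\alpha p})$. Therefore
\begin{equation*}
\frac{\FK(\Omega_r)}{\FK(\Omega)}\le1-\frac{sp\,|B_1|}{N|\Omega|}\,r^N+o(r^N)\quad\text{as }r\to0^+.
\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}
The first three lemmas establish~\eqref{eq:weighted}.

\begin{lemma}\label{lem:cubic}
If $\mu\in L^3(\R^N)$ and $\mu\ge0$, then $\int\mu\,|R\mu|^2\di x\le\frac23\int\mu^3\di x$.
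\end{lemma}

\begin{proof}
By density we may assume that $\mu\in C_c^\infty(\R^N)$. For $t\ge0$, let $\mu_t=e^{-t\Lambda}\mu\ge0$ and $v_t=R\mu_t$. These functions lie in $H^k(\R^N)$ for every $k$, and
\begin{equation*}
\partial_t\mu_t=-\Lambda\mu_t=\dive v_t,
\qquad
\partial_tv_t=-\Lambda v_t=-\nabla\mu_t.
\end{equation*}
The C\'ordoba--C\'ordoba inequality~\cite{CC}, applied to each component, gives
\begin{equation*}
\Lambda|v_t|^2\le2v_t\cdot\Lambda v_t=2v_t\cdot\nabla\mu_t.
\end{equation*}
Since $\Lambda$ is symmetric and $\mu_t\ge0$, we obtain
\begin{equation*}
\begin{split}
-\frac{\mathrm d}{\mathrm dt}\int\mu_t|v_t|^2\di x
&=\int\mu_t\,\Lambda|v_t|^2\di x+2\int\mu_t\,v_t\cdot\nabla\mu_t\di x
\le4\int\mu_t\,v_t\cdot\nabla\mu_t\di x\\
&=2\int\mu_t^2\,\Lambda\mu_t\di x
=-\frac23\,\frac{\mathrm d}{\mathrm dt}\int\mu_t^3\di x .
\end{split}
\end{equation*}
Both $\mu_t$ and $v_t$ tend to $0$ in $L^3$ as $t\to\infty$. It remains to integrate over $t\in(0,\infty)$.
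\end{proof}

The next lemma is the obstacle decomposition of~\cite{OSS}, which rests on a Lewy--Stampacchia estimate. We include a proof of the form we need.

\begin{lemma}\label{lem:obstacle}
Let $u\in L^2(\R^N)$ be non-negative and let $\tau>0$. There is a non-negative $\phi\in H^1(\R^N)$ such that $\mu=u-\Lambda\phi$ satisfies
\begin{equation}\label{eq:obstacle}
\mu=\tau\ \text{ a.e.\ in }\{\phi>0\},
\qquad
u\le\mu\le\tau\ \text{ a.e.\ in }\{\phi=0\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\E(\phi,\zeta)=\int\Lambda^{1/2}\phi\,\Lambda^{1/2}\zeta\di x$. Splitting the Plancherel integral at a small radius shows that $\|\phi\|_2\le\varepsilon\|\phi\|_1+C_\varepsilon\,\E(\phi,\phi)^{1/2}$ for every $\varepsilon>0$. Hence the functional
\begin{equation*}
\frac12\,\E(\phi,\phi)+\int(\tau-u)\,\phi\di x
\end{equation*}
is coercive on the cone of non-negative functions in $H^{1/2}\cap L^1$. By the direct method and Fatou's Lemma, it has a minimizer $\phi$ in this cone.

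Let $\zeta\in C_c^\infty(\R^N)$ be non-negative. The variational inequality with competitor $\phi+\zeta$ gives $\E(\phi,\zeta)\ge\int(u-\tau)\zeta\di x$. Next, for $\varepsilon>0$ put $z=\zeta-\phi/\varepsilon$ and $\zeta_\varepsilon=\min\{\zeta,\phi/\varepsilon\}=\zeta-z_+$. The competitor $\phi-\varepsilon\zeta_\varepsilon\ge0$ gives $\E(\phi,\zeta_\varepsilon)\le\int(u-\tau)\zeta_\varepsilon\di x$. Since $\E(z,z_+)\ge\E(z_+,z_+)$, we also have
\begin{equation*}
\E(\phi,z_+)=\varepsilon\,\E(\zeta-z,z_+)
\le\varepsilon\big(\E(\zeta,z_+)-\E(z_+,z_+)\big)
\le\frac\varepsilon4\,\E(\zeta,\zeta).
\end{equation*}
Adding these two upper bounds and letting $\varepsilon\to0^+$, we find that, as distributions,
\begin{equation*}
u-\tau\le\Lambda\phi\le(u-\tau)\mathbf 1_{\{\phi>0\}} .
\end{equation*}
Thus $\Lambda\phi$ is a locally integrable function and~\eqref{eq:obstacle} holds.

It remains to check that $\Lambda\phi\in L^2$. Its positive part is at most $(u-\tau)_+\in L^1\cap L^2$, and its negative part is at most $\tau$. Let $\chi$ be a cut-off function equal to $1$ near the origin and set $\chi_\rho=\chi(\cdot/\rho)$. Then
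\begin{equation*}
\Big|\int\chi_\rho\,\Lambda\phi\di x\Big|\le\|\phi\|_1\|\Lambda\chi_\rho\|_\infty\to0\quad\text{as }\rho\to\infty.
\end{equation*}
By Fatou's Lemma the negative part of $\Lambda\phi$ is integrable, hence it is in $L^2$.
\end{proof}

\begin{lemma}\label{lem:weighted}
Inequality~\eqref{eq:weighted} holds.
\end{lemma}

\begin{proof}
Fix $\tau>0$ and take $\phi$ and $\mu\in L^2\cap L^\infty$ from Lemma~\ref{lem:obstacle}. We have $Ru-R\mu=\nabla\phi$, and $\nabla\phi=0$ a.e.\ in $\{\phi=0\}$. Hence~\eqref{eq:obstacle} gives
\begin{equation*}
(\tau-u)_+|Ru|^2\ge(\tau-\mu)|R\mu|^2\quad\text{a.e.\ in }\R^N.
\end{equation*}
By Plancherel's Theorem and Lemma~\ref{lem:cubic}, the integral of the right-hand side is at least $\int(\tau\mu^2-\frac23\mu^3)\di x$. The function $t\mapsto\tau t^2-\frac23t^3$ increases on $[0,\tau]$, and $\min\{u,\tau\}\le\mu\le\tau$. Therefore
\begin{equation}\label{eq:level}
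\int(\tau-u)_+|Ru|^2\di x\ge\int\Big((\tau-u)_+u^2+\frac13\min\{u,\tau\}^3\Big)\di x .
\end{equation}
For $t>0$ we have
\begin{equation*}
\int_0^\infty(\tau-t)_+\tau^{p-4}\di\tau=\frac{t^{p-2}}{(2-p)(3-p)},
\qquad
\frac13\int_0^\infty\min\{t,\tau\}^3\tau^{p-4}\di\tau=\frac{t^p}{p(3-p)} .
\end{equation*}
Multiplying~\eqref{eq:level} by $\tau^{p-4}$ and integrating in $\tau$ gives~\eqref{eq:weighted}, because $1+\frac{2-p}{p}=\frac2p$.
\end{proof}

For $q\in(1,\infty)$, define
\begin{equation*}
m_q=\inf\{\|Ru\|_q:\|u\|_q=1\},
\qquad
m_q^+=\inf\{\|Ru\|_q:\|u\|_q=1,\ u\ge0\}.
\end{equation*}
Both constants are positive since $u=-R\cdot Ru$. They are unchanged if $u$ is required to be simple, or to lie in $C_c^\infty(\R^N)$. For $N=1$ one has $m_p=\cot\frac{\pi}{2p}$ by~\cite{Pic}, but we will not need the value of $m_p$.

The following lemma is a quantitative Legendre--Hadamard condition. It is obtained, as usual, by adding fast oscillations.

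\begin{lemma}\label{lem:osc}
Let $L>0$ satisfy $m_p^pL^{2-p}>1$. There is $C>0$ such that
\begin{equation*}
\int_{\{|Ru|>L|u|\}}|Ru|^p\di x\le C\big(\|Ru\|_p^p-m_p^p\|u\|_p^p\big)
\quad\text{for all }u\in L^p(\R^N).
\end{equation*}
\end{lemma}

\begin{proof}
For $a\in L^p$ and a unit vector $\xi$, we claim that
\begin{equation}\label{eq:wave}
\big\|R(a\,e^{ik\xi\cdot x})-i\xi\,a\,e^{ik\xi\cdot x}\big\|_p\to0\quad\text{as }k\to\infty.
\end{equation}
If $\hat a\in C_c^\infty$, this holds because $\big(\frac{\eta+k\xi}{|\eta+k\xi|}-\xi\big)\hat a(\eta)$ tends to $0$ in the Schwartz class. The general case follows by density and the boundedness of $R$.

Put $v=Ru$. Let $b=\sum_ja_j\xi_j\mathbf 1_{E_j}$ be a simple vector field, with $a_j>0$, $|\xi_j|=1$ and disjoint sets $E_j$ of finite measure. Define
\begin{equation*}
u_k=u+\sum_ja_j\mathbf 1_{E_j}\cos(k\xi_j\cdot x).
\end{equation*}
By~\eqref{eq:wave}, $Ru_k=v-\sum_ja_j\xi_j\mathbf 1_{E_j}\sin(k\xi_j\cdot x)+o(1)$ in $L^p$. We pass to the limit in $\|Ru_k\|_p^p\ge m_p^p\|u_k\|_p^p$ by averaging the periodic oscillations. Writing $\langle\cdot\rangle$ for the mean over $\theta\in[0,2\pi]$, we get
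\begin{equation}\label{eq:relaxed}
\int\big\langle|v-b\sin\theta|^p\big\rangle\di x
\ge m_p^p\int\big\langle\big|u+|b|\cos\theta\big|^p\big\rangle\di x .
\end{equation}
By density, \eqref{eq:relaxed} holds for every $b\in L^p(\R^N;\R^N)$.

For $t\in\R$ and $a>0$, let $D(t,a)=\langle|t+a\cos\theta|^p\rangle-|t|^p$. Taylor's formula with integral remainder gives, with $\kappa=p(p-1)/4$,
\begin{equation*}
D(t,a)\ge\kappa a^2(|t|+a)^{p-2},
\qquad
D(t,a)\le\kappa a^2(|t|-a)^{p-2}\ \text{ if }a<|t|.
\end{equation*}
Let $E=\{|v|>L|u|\}$ and choose $b=\sigma v\mathbf 1_E$ in~\eqref{eq:relaxed}, with $\sigma\in(0,1)$. Then
\begin{equation*}
\begin{split}
\|v\|_p^p-m_p^p\|u\|_p^p
&\ge\int_E\Big(m_p^p\,D(u,\sigma|v|)-D(|v|,\sigma|v|)\Big)\di x\\
&\ge\kappa\sigma^2\Big(m_p^p\,(L^{-1}+\sigma)^{p-2}-(1-\sigma)^{p-2}\Big)\int_E|v|^p\di x .
\end{split}
\end{equation*}
The last bracket tends to $m_p^pL^{2-p}-1>0$ as $\sigma\to0^+$, so it suffices to fix $\sigma$ small.
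\end{proof}

\begin{lemma}\label{lem:gap}
We have $m_p<m_p^+$.
\end{lemma}

\begin{proof}
Choose $L$ such that $1<m_p^pL^{2-p}<2/p$. Let $u\in C_c^\infty(\R^N)$ be non-negative with $\|u\|_p=1$, and set
\begin{equation*}
v=Ru,\qquad\delta=\|v\|_p^p-m_p^p,\qquad E=\{|v|>Lu\},\qquad g_0=|v|\mathbf 1_E.
\end{equation*}
By Lemma~\ref{lem:osc}, $\|g_0\|_p^p\le C\delta$.

To absorb $g_0$, we use the iteration of Rubio de Francia~\cite{RdF}. Let $M\ge1$ bound the norm of $R$ on $L^p$, and define
\begin{equation*}
g_{k+1}=|Rg_k|,\qquad g=\sum_{k=0}^\infty(2M)^{-k}g_k .
\end{equation*}
The series converges in $L^p$ and in $L^2$, and
\begin{equation*}
g\ge g_0,\qquad\|g\|_p\le2\|g_0\|_p,\qquad|Rg|\le2Mg.
\end{equation*}
The function $U=u+g$ therefore satisfies $|RU|\le|v|\mathbf 1_{\R^N\setminus E}+(2M+1)g$. Since $p<2$, $U\ge g$ everywhere, and $U\ge|v|/L$ outside $E$, we deduce that
\begin{equation*}
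U^{\frac{p-2}2}|RU|\le L^{\frac{2-p}2}|v|^{\frac p2}+(2M+1)\,g^{\frac p2}.
\end{equation*}
We take $L^2$ norms and apply Lemma~\ref{lem:weighted} to $U$. As $\|U\|_p\ge1$, we find
\begin{equation*}
\sqrt{2/p}\le\sqrt{L^{2-p}(m_p^p+\delta)}+C\sqrt\delta ,
\end{equation*}
with $C$ independent of $u$. By the choice of $L$, this bounds $\delta$ from below by a positive constant independent of $u$.
\end{proof}

The last lemma transfers this gap to positive orders.

\begin{lemma}\label{lem:limit}
We have
\begin{equation*}
\limsup_{s\to0^+}\FK(B_1)^{1/p}\le m_p,
\qquad
\liminf_{s\to0^+}S^+_{s,p}\ge m_p^+ .
\end{equation*}
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(B_\rho)$ with $\|\varphi\|_p=1$. By the Fourier transform, $\nabla^s\varphi\to R\varphi$ uniformly as $s\to0^+$. By~\eqref{eq:grad}, $|\nabla^s\varphi(x)|\le C|x|^{-N}$ for large $|x|$, uniformly in $s$. Hence
\begin{equation*}
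\FK(B_1)=\FK(B_\rho)\le|B_\rho|^{sp/N}\|\nabla^s\varphi\|_p^p\to\|R\varphi\|_p^p,
\end{equation*}
which proves the first claim.

For the second, put $q=p^*$ and $\vartheta=1-s/N$. The Hardy--Littlewood--Sobolev inequality, with the constant given in~\cite[Th.~4.3]{LL}, states that $\|I_sF\|_q\le M_s\|F\|_p$, where
\begin{equation*}
M_s=\frac{\Gamma(\frac{N-s}2)}{2^s\pi^{N/2}\Gamma(\frac s2)}\cdot\frac Ns\,|B_1|^\vartheta\cdot\frac{(\vartheta p')^\vartheta+(\vartheta q)^\vartheta}{p\,q'}
\longrightarrow\frac{p'+p}{p\,p'}=1\quad\text{as }s\to0^+.
\end{equation*}
By~\eqref{eq:repr}, $S_{s,p}^+\ge m_q^+/M_s$. It is thus enough to show that
\begin{equation}\label{eq:lsc}
m_p^+\le m_q^++C|q-p|\quad\text{for $q$ close to $p$}.
\end{equation}
We use a standard complex interpolation argument, as in~\cite{IS}. Take a simple function $u\ge0$ with $\|u\|_q=1$ and a simple vector field $\Phi$ with $\|\Phi\|_{p'}=1$. With the convention that powers of $0$ vanish, the function
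\begin{equation*}
\Psi(z)=\int R(u^{qz})\cdot|\Phi|^{p'(1-z)-1}\,\Phi\di x
\end{equation*}
is entire. If $\operatorname{Re}z=1/r\in(0,1)$, H\"older's inequality bounds $|\Psi(z)|$ by the norm of $R$ on complex $L^r$. Cauchy's estimates then give $|\Psi(1/p)-\Psi(1/q)|\le C|q-p|$, with $C$ independent of $u$, $\Phi$ and $q$. Also $|\Psi(1/q)|\le\|Ru\|_q$. Taking the supremum over $\Phi$, we get
\begin{equation*}
m_p^+\le\|R(u^{q/p})\|_p\le\|Ru\|_q+C|q-p|,
\end{equation*}
and~\eqref{eq:lsc} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Lemmas~\ref{lem:gap} and~\ref{lem:limit}, there is $s_0\in(0,1/p)$ such that
\begin{equation}\label{eq:key}
\FK(B_1)^{1/p}<S_{s,p}^+\quad\text{for all }s\in(0,s_0).
\end{equation}
If $u$ is a first eigenfunction of a bounded open set $\Omega$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\frac{\|\nabla^su\|_p}{\|u\|_{p^*}}\le|\Omega|^{s/N}\,\frac{\|\nabla^su\|_p}{\|u\|_p}=\FK(\Omega)^{1/p}.
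\end{equation}
Taking $\Omega=B_1$ and using~\eqref{eq:key}, we obtain (iii).

If $u$ has one sign, then by mollification the left-hand side of~\eqref{eq:holder} is at least $S^+_{s,p}$. So, by~\eqref{eq:key}, all first eigenfunctions of $\Omega$ change sign whenever $\FK(\Omega)\le\FK(B_1)$. If such an $\Omega$ is connected, Lemma~\ref{lem:hole} provides a perforation that strictly lowers $\FK$. The case $\Omega=B_1$ is (i). Any minimizer of $\FK$ satisfies $\FK(\Omega)\le\FK(B_1)$, so (ii) follows as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:every}}
We need two estimates at the endpoint $p=1$. The first is the Hardy inequality for non-negative functions of~\cite{SS18}, restricted to the ball.

\begin{lemma}\label{lem:hardy}
Let $N\ge2$. Every non-negative $u\in H_0^{s,p}(B_1)$ satisfies $\|\nabla^su\|_1\ge h_{N,s}\|u\|_1$, where
\begin{equation*}
h_{N,s}=(N-1)\,\frac{2^{s-1}\,\Gamma(\frac s2)\,\Gamma(\frac{N-1}2)}{\sqrt\pi\,\Gamma(\frac{N-s}2)} .
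\end{equation*}
Moreover, $h_{N,s}\ge c_sN^{(1+s)/2}$ for some $c_s>0$ depending only on $s$.
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty(\R^N)$ be non-negative and put $w=I_{1-s}u$, so that $w=O(|x|^{1-s-N})$ at infinity. We integrate by parts and use the formula $(N-1)I_{1-s}|x|^{-1}=h_{N,s}|x|^{-s}$ for the Riesz potential of a power:
\begin{equation*}
\|\nabla^su\|_1\ge-\int\frac{x}{|x|}\cdot\nabla w\di x=(N-1)\int\frac{w}{|x|}\di x=h_{N,s}\int\frac{u}{|x|^s}\di x .
\end{equation*}
The first claim follows by mollification, and the second by Stirling's formula.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\psi=(1-|x|^2)_+^3$ and $u_0=\Delta\psi$. For all sufficiently large $N$,
\begin{equation*}
\|\nabla^su_0\|_1\le C_sN^{(1+3s)/4}\,\|u_0\|_1,
\end{equation*}
where $C_s$ depends only on $s$.
\end{lemma}

\begin{proof}
The function $u_0$ is Lipschitz on $\R^N$ and vanishes outside $B_1$. In $B_1$, with $y=N(1-|x|^2)$, we have
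\begin{equation*}
Nu_0=24y-\Big(6+\frac{24}N\Big)y^2,
\qquad|\nabla u_0|\le48+120y,
\qquad|\nabla\psi|\le\frac{6y^2}{N^2}.
\end{equation*}
Under the normalized Lebesgue measure on $B_1$, the variable $y$ has density $\frac12(1-y/N)^{N/2-1}$ on $(0,N)$. This density is at most $\frac12e^{-y/4}$ for $N\ge4$, and it converges to $\frac12e^{-y/2}$ as $N\to\infty$. Thus $N\|u_0\|_1/|B_1|$ has a positive limit. For large $N$ and an absolute constant $C$, it follows that
\begin{equation*}
\|\nabla u_0\|_1\le CN\|u_0\|_1,
\qquad
\|\nabla\psi\|_1\le CN^{-1}\|u_0\|_1 .
\end{equation*}
Let $\gamma_t$ be the heat kernel and let $Z$ be a standard Gaussian vector in $\R^N$. Then
\begin{equation*}
\|\Delta\gamma_t\|_1=\frac1{2t}\,\mathbb E\big||Z|^2-N\big|\le\frac{\sqrt{2N}}{2t}.
\end{equation*}
Since $\gamma_t*\nabla u_0=\Delta\gamma_t*\nabla\psi$, we obtain
\begin{equation*}
\|\gamma_t*\nabla u_0\|_1\le C\min\{N,\,N^{-1/2}t^{-1}\}\,\|u_0\|_1 .
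\end{equation*}
We insert this bound in the subordination formula
\begin{equation*}
\nabla^su_0=I_{1-s}\nabla u_0=\frac1{\Gamma(\frac{1-s}2)}\int_0^\infty t^{\frac{1-s}2-1}\,\gamma_t*\nabla u_0\di t
\end{equation*}
and split the integral at $t=N^{-3/2}$. Each piece has $L^1$ norm at most $C_sN^{1-3(1-s)/4}\|u_0\|_1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
Since $\frac{1+3s}4<\frac{1+s}2$, Lemmas~\ref{lem:hardy} and~\ref{lem:test} give $N_s\ge2$ such that
\begin{equation*}
\ell:=\frac{\|\nabla^su_0\|_1}{\|u_0\|_1}<h_{N,s}\quad\text{for all }N\ge N_s.
\end{equation*}
Fix such an $N$. By Lemma~\ref{lem:hole}, it suffices to show that all first eigenfunctions of $B_1$ change sign when $p$ is close to $1$. Suppose instead that there are exponents $p_k\to1^+$ with non-negative first eigenfunctions $u_k$, so that $\|u_k\|_{p_k}=1$.

We have $u_0\in W_0^{1,p}(B_1)\subset H_0^{s,p}(B_1)$ for every $p$, and $\nabla^su_0\in L^1\cap L^\infty$. Using $u_0$ as a competitor gives
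\begin{equation*}
\limsup_{k\to\infty}\|\nabla^su_k\|_{p_k}\le\ell .
\end{equation*}
The norms $\|u_k\|_1$ are bounded, so~\eqref{eq:grad} yields $|\nabla^su_k(x)|\le C|x|^{-N-s}$ for $|x|\ge2$. Hence, for every $\rho\ge2$,
\begin{equation*}
\|\nabla^su_k\|_1\le|B_\rho|^{1-1/p_k}\|\nabla^su_k\|_{p_k}+C\rho^{-s}.
\end{equation*}
Letting $k\to\infty$ and then $\rho\to\infty$, we get $\limsup_k\|\nabla^su_k\|_1\le\ell$.

Now fix $q\in(1,\frac N{N-s})$. Since $\sup_y\|K_s(\cdot-y)\|_{L^q(B_1)}<\infty$, formula~\eqref{eq:repr} and Minkowski's inequality show that $(u_k)$ is bounded in $L^q$. By interpolation,
\begin{equation*}
1=\|u_k\|_{p_k}\le\|u_k\|_1^{1-\vartheta_k}\|u_k\|_q^{\vartheta_k}
\quad\text{with }\vartheta_k\to0,
\end{equation*}
so $\liminf_k\|u_k\|_1\ge1$. Lemma~\ref{lem:hardy} then gives $h_{N,s}\le\ell$, a contradiction.
\end{proof}

\end{document}
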